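\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Probabilistic Computability and Quasianalyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{\mathbb{N}}
\def\IQ{\mathbb{Q}}
\def\IR{\mathbb{R}}
\def\KK{\mathcal{K}}
\def\MM{\mathcal{M}}
\def\RR{\mathcal{R}}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\id{\mathrm{id}}
\def\dist{\mathrm{dist}}
\def\Int{\mathrm{int}\,}
\def\qa{\mathrm{qa}}
\def\C{\mathsf{C}}
\def\ConC{\mathsf{CC}}
\def\ClC{\mathsf{ClC}}
\def\WKL{\mathsf{WKL}}
\def\WWKL{\mathsf{WWKL}}
\def\BFT{\mathsf{BFT}}
\def\ZERO{\mathsf{ZERO}}
\def\LOJ{\mathsf{LOJ}}
\def\RDIV{\mathsf{RDIV}}
\def\leqW{\leq_{\mathrm{W}}}
\def\equivW{\equiv_{\mathrm{W}}}
\def\lW{<_{\mathrm{W}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
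\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We determine how smooth a nonlinear equation has to be in order to be solvable with coin flips.
Our main result is a dichotomy for the Brouwer Fixed Point Theorem, restricted to a regular Denjoy--Carleman class in dimension at least two.
If the class is quasianalytic, then there is a Las Vegas algorithm, but no deterministic one.
A single algorithm serves all these classes, including the analytic maps. It only evaluates the map, and almost all of its successful runs produce $k$ digits in time $O(k^3)$.
If the class is not quasianalytic, then no randomized algorithm has positive success probability on all inputs.
From dimension three on we identify the Weihrauch degree on both sides: it is choice for clopen sets in the first case and, relative to an oracle, Weak K\H{o}nig's Lemma in the second.
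We also prove that coin flips can replace mind changes in every problem with effectively compact solution sets.
Las Vegas computability extends to polynomially bounded o-minimal structures and to compact analytic maps on Hilbert space, and hence to the stationary Navier--Stokes equations on the torus.
Finally, a class with computable weights contains a computable map without computable fixed points exactly if its Denjoy--Carleman series converges to a computable number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which nonlinear equations can be solved by a machine that is allowed to flip coins?
Brattka, Gherardi and H\"olzl \cite{BGH15} gave this question a precise meaning.
A \emph{Las Vegas machine} reads approximations of its input together with a random binary sequence, and it writes better and better approximations of a solution.
It may give up after finitely many steps. With positive probability it must never give up, and in that case its output must be correct.
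They showed that equilibria of bi-matrix games can be found in this way, while zeros of continuous functions with a sign change cannot. They asked which other concrete problems admit randomized algorithms.

Later work has developed the structure theory \cite{BK17,BHK17} and examples from measure theory \cite{BGHP17}. For equations, the closest known results lie at two extremes.
\begin{itemize}
\item Crook and Pauly \cite{CP21} obtained Las Vegas algorithms for polynomial systems with a given degree bound on a bounded domain, and hence for finite games with any number of players.
\item Brattka, Le Roux, Miller and Pauly \cite{BLMP19} proved that the Brouwer Fixed Point Theorem $\BFT_n$ is equivalent to Weak K\H{o}nig's Lemma $\WKL$ for $n\geq2$, even for Lipschitz maps. Hence coin flips are of no use for it. This strengthens the counterexamples of Orevkov \cite{Ore63} and Baigger \cite{Bai85}.
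\end{itemize}
Many equations of analysis lie between these extremes, and our aim is to locate the point where the behavior changes.

We use the classical scale of smoothness. For a log-convex sequence $1=M_0\leq M_1\leq\dots$, the \emph{Denjoy--Carleman class} $C^M$ consists of the functions that locally satisfy
\[|\partial^\alpha h|\leq A^{|\alpha|+1}\,|\alpha|!\,M_{|\alpha|}\]
for some constant $A$ and all $\alpha$. The constant sequence gives the analytic functions. The class is \emph{quasianalytic}, i.e., its germs are determined by their Taylor series, if and only if
\[S(M):=\sum_{k=1}^\infty\frac{M_{k-1}}{kM_k}\]
diverges. Let $\BFT_n^M$ be the restriction of $\BFT_n$ to self-maps of $[0,1]^n$ of class $C^M$.
The input is given merely as a continuous map. No derivatives and no bounds on derivatives are supplied.
By $\ClC$ we denote closed choice on Cantor space, restricted to clopen sets.

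\begin{theorem}[Dichotomy]
\label{thm:main}
Let $n\geq2$ and let $M$ be as above.
\begin{enumerate}
\item If $S(M)=\infty$, then $\BFT_n^M$ is Las Vegas computable, but not computable. One machine works for all such $M$, and almost all of its successful runs produce $k$ digits with $O(k)$ evaluations of the map and $O(k^3)$ bit operations. Moreover, $\BFT^M_n\leqW\ClC$, with equivalence for $n\geq3$.
\item If $S(M)<\infty$, then $\BFT_n^M$ is not even probabilistic. It is equivalent to $\WKL$ relative to any oracle that computes $M$ and $S(M)$.
\end{enumerate}
\end{theorem}

For instance, if $M_k/M_{k-1}=\log^s(k+2)$ with $s\geq0$, then there is a polynomial time Las Vegas algorithm for $s\leq1$ and no randomized algorithm at all for $s>1$.
The constants in the time bound depend on the map and on the run. We will also see that no positive lower bound on the success probability can be computed from the input.

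We outline the paper. In Section~\ref{sec:verifiable} we call a problem \emph{verifiable} if its solution sets are compact and can be approximated from the outside. For such $f$ we prove
\[f\mbox{ is computable with finitely many mind changes}\Longrightarrow f\mbox{ is Las Vegas computable}.\]
In Section~\ref{sec:time} we show that every solvable quasianalytic equation has a solution that a Newton type iteration can reach, and this yields the polynomial time algorithm.
In Section~\ref{sec:error} we give a second algorithm, a random walk, which needs only a \L ojasiewicz inequality. It places a large family of problems below $\ClC$.
In Section~\ref{sec:degree} we prove that $\ClC$ already reduces to the fixed point problem for polynomial maps in dimension three.
In Section~\ref{sec:beyond} we treat the classes that are not quasianalytic.

The last two sections with results go beyond Theorem~\ref{thm:main}. In Section~\ref{sec:points} we prove for computable $M$ and $n\geq2$ that
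\[\begin{array}{c}\mbox{some computable $C^M$ self-map of $[0,1]^n$}\\ \mbox{has no computable fixed point}\end{array}
\iff S(M)\mbox{ is finite and computable}.\]
In Section~\ref{sec:hilbert} we pass to Hilbert space and obtain a Las Vegas algorithm for stationary Navier--Stokes flows with arbitrary force and viscosity.

Several ingredients come from elsewhere.
In one variable it is known that zeros of non-zero polynomial time computable analytic functions are polynomial time computable \cite{Ko91}.
The passage to a regular system built from derivatives follows an idea of Wilkie \cite{Wil96} and Gabrielov \cite{Gab96}; a related method in numerical analysis is called deflation \cite{LVZ06}.
Error bounds that are \emph{given} with the input have been used to compute zeros under the name of moduli of regularity \cite{KLN19,Koh26}. Our algorithms work without being given one.

\section{Preliminaries}

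Here we fix notation and state the results that we quote. See \cite{BGP21} for background on represented spaces and Weihrauch complexity.

\subsection*{Problems and Reductions}
A \emph{problem} is a partial multi-valued function on represented spaces. We write $f\leqW g$ if there are computable $K,H$ such that $H\langle\id,GK\rangle$ realizes $f$ for every realizer $G$ of $g$.
Closed choice $\C_X$ asks for a point in a non-empty closed set $A\In X$ that is given by an enumeration of its complement. We have $\C_{2^\IN}\equivW\WKL$, and $\WWKL$ corresponds to the restriction to sets of positive measure.
The restriction of $\C_{[0,1]^2}$ to connected sets is $\ConC_2$.

The problem $\BFT_n$ asks for a fixed point of a continuous $g:[0,1]^n\to[0,1]^n$. The problem $\ZERO_n$ asks for a zero of a continuous $h:[0,1]^n\to\IR$ that has one. The first reduces to the second via $h(x):=|g(x)-x|^2$.
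Robust division $\RDIV$ asks, given $a,b\in[0,1]$, for an $x\in[0,1]$ with $bx=\min(a,b)$.

\subsection*{Randomized Machines}
Consider a machine that receives a name of the input and an advice. It may announce failure after finitely many steps. If it never does so, then it must write a name of a solution, and the advice is called \emph{successful}.
A problem is \emph{Las Vegas computable} if it has such a machine with advice in $2^\IN$ whose successful advices have positive measure for every input name.
It is \emph{Las Vegas computable with finitely many mind changes} if the same holds with advice in $\IN\times2^\IN$.
It is \emph{probabilistic} if some machine with advice in $2^\IN$ writes a name of a solution with positive probability for every input name, with no obligation to announce failure.

\begin{fact}
\label{fact:W}
\begin{enumerate}
\item A problem $f$ is Las Vegas computable if and only if $f\leqW\WWKL$ \cite{BGH15}. It is computable with finitely many mind changes if and only if $f\leqW\C_\IN$, and if and only if it has a machine as above with advice in $\IN$ and at least one successful advice for every input name \cite{BBP12}.
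\item $\RDIV$ is not reducible to $*\mbox{-}\WWKL$, the version of $\WWKL$ whose input includes a positive lower bound on the measure \cite{BGH15}.
\item For every oracle $X$ there is an $X$--computable infinite binary tree such that, for almost all $r\in2^\IN$, the join $X\oplus r$ computes none of its paths (relativize \cite[Theorem~5.3]{JS72}).
\item $\ConC_2\equivW\BFT_n\equivW\WKL$ for all $n\geq2$ \cite{BLMP19}.
\end{enumerate}
\end{fact}

\subsection*{Functions and Compact Sets}
A point $y$ of a computable metric space $Y$ is named by a sequence $(q_t)$ of \emph{basic points}, i.e., points of the distinguished dense sequence, with $d(q_t,y)\leq2^{-t}$.
By $\KK_-(Y)$ we denote the space of compact sets $Z\In Y$, where a name lists all finite covers of $Z$ by open balls with basic center and rational radius.
Given such a name, $\dist(q,Z)$ is lower semi-computable. The zero set of a continuous function within a set from $\KK_-(Y)$ can be computed as an element of $\KK_-(Y)$.

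For time bounds we use the usual oracle model \cite{Ko91}. A continuous $h$ on $[0,1]^n$ is given by a modulus of continuity and an oracle. For a dyadic point $x$ and $j\in\IN$ the oracle returns a dyadic number with $O(j)$ digits within $2^{-j}$ of $h(x)$. One such query is an \emph{evaluation}.

\subsection*{Denjoy--Carleman Classes}
A \emph{weight sequence} is a sequence $M$ with $1=M_0\leq M_1$ and $M_k^2\leq M_{k-1}M_{k+1}$. We put
\[a_k(M):=\frac{M_{k-1}}{kM_k}\qquad\mbox{and}\qquad M^{[r]}_k:=\frac{M_{k+r}}{M_r}.\]
Then $S(M)=\sum_{k\geq1}a_k(M)$, each $M^{[r]}$ is a weight sequence, and
\begin{equation}
\label{eq:shift}
a_{k+r}(M)\leq a_k(M^{[r]}).
\end{equation}
A function on a cube is of class $C^M$ if it is the restriction of a $C^M$ function on an open neighborhood. The derivatives of order at most $r$ of a $C^M$ function are of class $C^{M^{[r]}}$, since $(k+r)!\leq2^{k+r}k!\,r!$.
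A function is \emph{flat} at a point if it vanishes there with all its derivatives.

\begin{fact}
\label{fact:DC}
Let $M$ be a weight sequence.
\begin{enumerate}
\item $C^M$ contains the analytic functions and is closed under sums, products, composition and the implicit function theorem \cite{BM04,Thi08}.
\item If $S(M)=\infty$, then a $C^M$ function that is flat at a point vanishes near that point (Denjoy--Carleman, see \cite{Thi08}).
\item If $S(M)=\infty$, then all $C^M$ functions on cubes are definable in one polynomially bounded o-minimal expansion of the real field \cite{RSW03}.
\item If $h$ is continuous on a compact set, definable in such an expansion, and has zero set $Z\neq\emptyset$, then $\dist(x,Z)^N\leq C|h(x)|$ for some constants $N,C$ and all $x$ (\L ojasiewicz inequality, see \cite{DM96}).
\end{enumerate}
\end{fact}

By $\ZERO_n^\qa$ and $\BFT_n^\qa$ we denote the restrictions to inputs that are of class $C^M$ for some weight sequence $M$ with $S(M)=\infty$. This $M$ may depend on the input and need not be computable.

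\section{Verifiable Problems}
\label{sec:verifiable}

It is tempting to simulate an advice $n\in\IN$ by flipping coins until the first zero appears. The obstacle is the run on which no zero appears. If this run announces failure, then so do the runs for almost all $n$. So it has to produce a solution while it waits. The following property makes this possible.

\begin{definition}[Verifiable problems]
A problem $f:\In X\mto Y$ with a computable metric space $Y$ is \emph{verifiable} if $x\mapsto f(x)$ is computable as a map into $\KK_-(Y)$.
\end{definition}

Every restriction of $\ZERO_n$ or $\BFT_n$ is verifiable.

\begin{theorem}[Elimination of mind changes]
\label{thm:elimination}
Let $f$ be verifiable and Las Vegas computable with finitely many mind changes, by a machine $\MM$. Then $f$ is Las Vegas computable.
With probability one, after a finite initial phase the new machine only copies the output of $\MM$ for some advice.
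\end{theorem}
\begin{proof}
Let $Z$ be the solution set of the given input. For each $t$ we compute a finite set $L_t$ of basic points such that the balls $B(q,2^{-t-2})$ with $q\in L_t$ cover $Z$.
To \emph{choose} from a finite set means to read a block of coins in such a way that every element is a possible result.

In round $t=0,1,2,\dots$ the machine flips a coin. On $1$ it chooses $q_t\in L_t$, writes $q_t$ and goes to the next round.
On $0$ it \emph{switches}: it chooses $n\leq t$, runs $\MM$ with advice $(n,r)$, where $r$ is the rest of the coin sequence, and copies the output of $\MM$ from position $t$ on.
In the background it searches for the following events, where $q_i,q_j$ range over the points written before a switch:
\begin{enumerate}
\item $\dist(q_i,Z)>2^{-i-2}$ for some $i$,
\item $d(q_i,q_j)>2^{-i-1}$ for some $i<j$,
\item $\MM$ announces failure, or it writes a name of a point $y$ with $d(q_i,y)>2^{-i}$ for some $i$.
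\end{enumerate}
The union of these events is semi-decidable, and the machine announces failure if one of them occurs.

Suppose that none occurs. If there is no switch, then $(q_i)$ is a Cauchy sequence with $\dist(q_i,Z)\to0$. Since $Z$ is compact, the sequence converges to some $y\in Z$, and by the absence of (2) it is a name of $y$.
If there is a switch, then $\MM$ writes a name of some $y\in Z$, and by the absence of (3) the combined output is a name of $y$ too.

Now fix $n$ such that the set $E$ of those $r$ for which $(n,r)$ is successful has positive measure. Let $r\in E$ and let $y$ be the corresponding solution.
For $t<n$ there are $q_t\in L_t$ with $d(q_t,y)<2^{-t-2}$. If the coins choose these points, switch in round $n$, choose $n$ and continue with $r$, then no failure occurs.
Only finitely many initial coin words $w$ arise in this way. Hence for one of them the closed set $\{r:wr\mbox{ is successful}\}$ has positive measure.
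Finally, a switch occurs with probability one.
\end{proof}

This identifies the power of finitely many coin flips for verifiable problems.

\begin{corollary}[Finitely many coin flips]
A verifiable $f$ satisfies $f\leqW\C_\IN$ if and only if it has a Las Vegas machine whose set of successful advices always has non-empty interior.
\end{corollary}
\begin{proof}
If $\MM$ ignores $r$, then the preceding proof gives a cylinder $w2^\IN$ of successful advices. Conversely, the words $w$ with this property form a co-c.e.\ set relative to the input. We find one with $\C_\IN$ and use the advice $w0^\omega$.
\end{proof}

Blum--Shub--Smale machines with computable constants can be simulated with finitely many mind changes \cite{NP18}. Hence coin flips can replace equality tests in every algebraic algorithm for a verifiable problem.

\section{Quasianalytic Equations in Polynomial Time}
\label{sec:time}

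The zeros of an analytic function can be degenerate and need not be isolated. We show that one of them is nevertheless a regular zero of a system built from derivatives.
For a smooth $h$ on an open set $U\In\IR^d$, let $\RR(h)$ be the $\IQ$--algebra generated by the coordinate functions, by $h$ and by all partial derivatives of $h$. It is closed under differentiation.

\begin{lemma}[Deflation]
\label{lem:deflation}
Let $h:U\to\IR$ be smooth with a zero. Then there are a zero $z$ of $h$, a number $m\leq d$ and $G\in\RR(h)^m$ with the following properties, where the coordinates are suitably ordered and written as $(y,w)\in\IR^{d-m}\times\IR^m$.
\begin{enumerate}
\item $G(z)=0$ and $\partial G/\partial w$ is invertible at $z$. So near $z$ the zero set of $G$ is the graph of a smooth map $\gamma:V\to\IR^m$, on which $\partial G/\partial w$ is invertible.
\item The function $H(y):=h(y,\gamma(y))$ is flat at each of its zeros in $V$.
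\end{enumerate}
If $h$ is of class $C^M$, then $H$ is of class $C^{M^{[r]}}$ for some $r$.
\end{lemma}
\begin{proof}
Let $m\geq0$ be maximal such that some $G_1,\dots,G_m\in\RR(h)$ vanish at some zero $z$ of $h$ and have linearly independent gradients there. This gives (1).
Let $\Delta:=\det(\partial G/\partial w)$, with $\Delta:=1$ if $m=0$. For $i\leq d-m$ consider the vector field
\[X_i:=\Delta\,\partial_{y_i}-\big\langle\mathrm{adj}(\partial G/\partial w)\,\partial_{y_i}G,\nabla_w\big\rangle.\]
It maps $\RR(h)$ into itself and satisfies $X_iG=0$. On the graph of $\gamma$ we have
\[(X_iF)(y,\gamma(y))=\Delta(y,\gamma(y))\cdot\partial_{y_i}\big[F(y,\gamma(y))\big].\]

Let $z'=(y',\gamma(y'))$ be a zero of $h$, and let $F\in\RR(h)$ vanish at $z'$. Then $X_iF$ vanishes at $z'$ too. Otherwise $\nabla F(z')$ would be independent of $\nabla G_1(z'),\dots,\nabla G_m(z')$, contrary to the maximality of $m$.
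Starting with $F=h$ we see that all $X_{i_1}\cdots X_{i_j}h$ vanish at $z'$.
On the graph this function equals $\Delta^j\,\partial_{y_{i_1}}\cdots\partial_{y_{i_j}}H$ plus a combination of derivatives of $H$ of lower order. Since $\Delta(z')\neq0$, induction on $j$ shows that $H$ is flat at $y'$.

The last claim follows from Fact~\ref{fact:DC}(1), where $r$ bounds the order of the derivatives that occur in $G$.
\end{proof}

\begin{corollary}[Regular zeros]
\label{cor:regular}
If $h:U\to\IR$ is of class $C^M$ with $S(M)=\infty$ and has a zero, then there are a zero $z$ of $h$ and $G\in\RR(h)^d$ such that $G(z)=0$ and $DG(z)$ is invertible.
\end{corollary}
\begin{proof}
By \eqref{eq:shift} and Fact~\ref{fact:DC}(2), the function $H$ vanishes on a non-empty open subset of $V$. Take a rational point $y^*$ in it, put $z:=(y^*,\gamma(y^*))$ and add the functions $y_i-y_i^*$ to $G$.
\end{proof}

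The regular system can be described with finitely many bits, and so it can be guessed.

\begin{theorem}[Polynomial time]
\label{thm:time}
$\ZERO_n^\qa$ and $\BFT_n^\qa$ have Las Vegas machines such that almost every successful run writes its $k$--th approximation after $O(k)$ evaluations and $O(k^3)$ bit operations.
\end{theorem}
\begin{proof}
It suffices to treat $\ZERO_n^\qa$. Let $Z$ be the zero set of the input $h$. We first describe a machine $\MM$ with advice in $\IN$. The advice codes
\begin{itemize}
\item a face of $[0,1]^n$, whose relative interior we regard as an open set $U\In\IR^d$,
\item $d$ rational polynomials in the coordinates and in symbols for the derivatives of $h|_U$ up to some order $r$,
\item a rational $d\times d$ matrix $A$, a dyadic point $x_0\in U$ and a number $j_0\in\IN$.
\end{itemize}
If $d=0$, then all $x_i$ are the chosen vertex. Otherwise, given $x_i$, let $j:=i+j_0$.
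We evaluate the polynomials at $x_i$, replacing each derivative by the corresponding forward difference quotient with step size $2^{-j}$. These quotients are computed from evaluations of $h$ with precision $2^{-(r+1)j}$.
If $\tilde G$ is the result, then $x_{i+1}$ is $x_i-A\tilde G$, rounded to $j$ binary places.
The output is $(x_i)$.

The machine announces failure if an iterate or a point of evaluation is outside $U$. It also does so if a background search finds $\dist(x_i,Z)>2^{-i}$ for some $i$, or $|x_i-x_l|>2^{-i}$ for some $i<l$.
Hence a run without failure writes a name of a zero.
For every advice, step $i$ needs $O(1)$ evaluations and $O(1)$ arithmetic operations on numbers with $O(i)$ digits. We let the background search make one move per output. This gives the stated bounds for $\MM$.

We show that some advice is successful. Choose a face whose relative interior $U$ contains a zero. The case $d=0$ is clear. For $d>0$ let $z$ and $G$ be given by Corollary~\ref{cor:regular} for $h|_U$.
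Choose a rational $A$ and $\rho\in(0,\frac12]$ such that the closed ball of radius $2\rho$ around $z$ lies in $U$ and $\|I-A\,DG\|\leq\frac14$ holds on it. On this ball
\[|x-AG(x)-z|\leq\tfrac14|x-z|.\]
Suppose $|x_i-z|\leq\rho$. For large $j_0$ all points of evaluation lie in the ball. The difference quotients then have error $O(2^{-j})$, since $h$ is smooth and the errors of evaluation contribute at most $2^r2^{rj}2^{-(r+1)j}$.
Thus $x_{i+1}$ differs from $x_i-AG(x_i)$ by at most $C2^{-i-j_0}$, with $C$ independent of $i$ and $j_0$.
We take $j_0$ so large that $C2^{-j_0}\leq\rho/4$, and $x_0$ with $|x_0-z|\leq\rho$. Induction gives $|x_i-z|\leq\rho2^{-i}$, and no failure occurs.

Now we apply Theorem~\ref{thm:elimination}, again with one background move per output after the switch. With probability one the initial phase is finite and only changes the constants.
\end{proof}

The run with the right advice also gives the following.

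\begin{corollary}
Every polynomial time computable quasianalytic self-map of $[0,1]^n$ has a polynomial time computable fixed point.
\end{corollary}

The coins are needed even for affine maps.

\begin{proposition}
\label{prop:RDIV}
$\RDIV\leqW\BFT_n^M$ for all $n\geq1$ and all $M$. Hence $\BFT_n^M$ is not computable and not reducible to $*\mbox{-}\WWKL$.
\end{proposition}
\begin{proof}
Use the map $x\mapsto((1-b)x_1+\min(a,b),0,\dots,0)$ and Fact~\ref{fact:W}(2).
\end{proof}

\section{Error Bounds and Clopen Choice}
\label{sec:error}

In this section we give up the time bound. In return we get a sharper bound in the Weihrauch lattice, and we need neither smoothness nor finite dimension.

\begin{definition}[Clopen choice]
By $\ClC$ we denote the restriction of $\C_{2^\IN}$ to non-empty clopen sets.
\end{definition}

The input is still an enumeration of the complement. By compactness only finitely many of its entries remove anything new, but we are not told when the last of them has appeared.
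A non-empty clopen set contains a cylinder, so $\ClC\leqW\WWKL$ and $\ClC\leqW\C_\IN$. The first reduction is strict, since some computable instances of $\WWKL$ have no computable solution.

\begin{definition}[Equations with an error bound]
Let $Y$ be a computable metric space. An instance of $\LOJ_Y$ consists of a continuous $h:Y\to\IR$ and a set $K\in\KK_-(Y)$ such that $Z:=h^{-1}\{0\}$ is a non-empty subset of $K$ and, for some $N\geq1$ and all $x\in Y$,
\[\dist(x,Z)\leq\tfrac1N\Longrightarrow\dist(x,Z)^N\leq N|h(x)|.\]
The solutions are the points of $Z$. The number $N$ is not part of the input.
\end{definition}

The algorithm is a random walk through finer and finer nets of points with a very small residual.

\begin{theorem}[Random walk]
\label{thm:walk}
$\LOJ_Y\leqW\ClC$ for every computable metric space $Y$.
\end{theorem}
\begin{proof}
We compute a name of $Z\in\KK_-(Y)$. Let $O_0,O_1,\dots$ be the unions of the covers in this name. For each $t$ we search for a finite set $L_t$ of basic points with
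\[Z\In\bigcup_{q\in L_t}B(q,2^{-t}),\qquad L_t\In O_0\cap\dots\cap O_t,\qquad|h(q)|<2^{-t^2}\mbox{ for }q\in L_t.\]
These conditions are semi-decidable and can be met by basic points close to $Z$.
Some $O_i$ lies in the $\frac1N$--neighborhood of $Z$. So for all large $t$ and all $q\in L_t$,
\begin{equation}
\label{eq:close}
\dist(q,Z)\leq(N2^{-t^2})^{1/N}\leq2^{-t}.
\end{equation}

We compute a successor relation between $L_t$ and $L_{t+1}$ such that $q'$ is a successor of $q$ if $d(q,q')\leq\frac32\cdot2^{-t}$, and only if $d(q,q')<2^{-t+1}$.
A coin sequence determines a walk: we choose $q_0\in L_0$, then a successor $q_1$ of $q_0$, and so on, reading at least one coin for each choice. The walk fails if it reaches a point without successor.

An infinite walk is a Cauchy sequence. By \eqref{eq:close} and compactness it converges to a point $y\in Z$, and $d(q_t,y)\leq2^{-t+2}$.
Infinite walks exist, since for a fixed $y\in Z$ we can take $q_t\in L_t$ with $d(q_t,y)<2^{-t}$.
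For large $t$, each $q\in L_t$ is within $2^{-t}$ of some point of $Z$, which in turn is within $2^{-t-1}$ of some $q'\in L_{t+1}$. So $q$ has a successor.
Hence only finitely many walks fail. The successful coin sequences therefore form a non-empty clopen set whose complement we can enumerate.
\end{proof}

Together with Fact~\ref{fact:DC}(3) and (4) we obtain the following.

\begin{corollary}[Tame equations]
\label{cor:tame}
The restriction of $\ZERO_n$ to functions that are definable in some polynomially bounded o-minimal expansion of the real field is reducible to $\ClC$. In particular,
\[\BFT_n^\qa\leqW\ZERO_n^\qa\leqW\ClC.\]
\end{corollary}

Maxima over cubes preserve computability, continuity and definability. So the corollary applies to $h-\min h$ and gives a Las Vegas algorithm for global minimizers of quasianalytic functions.
It also applies to
\[x\mapsto\sum_i\Big(\max_{y_i}u_i(y_i,x_{-i})-u_i(x)\Big).\]
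This gives a Las Vegas algorithm for pure Nash equilibria, whenever they exist, of games whose strategy sets are cubes and whose payoffs $u_i$ belong to a quasianalytic class.

\section{The Degree of the Quasianalytic Fixed Point Theorem}
\label{sec:degree}

We now prove that the bound $\ClC$ is attained by polynomial maps in dimension three. The reduction has to revise its map finitely often, by arbitrarily small amounts.
The difficulty is that the fixed point set of a polynomial map is rigid. We will let it be a thin lens, and we will place each new lens along the upper surface of the previous one.

Let $Q:=[0,1]^3$, with points $(x,y)\in[0,1]^2\times[0,1]$. A \emph{frame} is a pair $(T,R)$ of finite unions of closed rational squares in $(0,1)^2$ such that $T$ is non-empty and connected and $T\In\Int R$.
A map $p$ is \emph{adapted} to this frame if it is presented as
\[p=\id+P^2u\qquad\mbox{with}\qquad P(x,y)=(y-\varphi(x))^2-\psi(x),\]
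where $\varphi,\psi$ are polynomials, $u$ is a polynomial vector field, and
\begin{enumerate}
\item[(a)] $p(Q)\In\Int Q$,
\item[(b)] $\psi>0$ on $T$, $\psi<0$ on $[0,1]^2\setminus R$, and the surface
$\Sigma:=\{(x,\varphi(x)+\sqrt{\psi(x)}):x\in T\}$ lies in $\Int Q$,
\item[(c)] $u$ has exactly one zero $c$ in $Q$, this zero lies on $\Sigma$, and $Du(c)$ is invertible.
\end{enumerate}
The fixed points of such a map in $Q$ are exactly the zeros of $P$. In particular, every fixed point $(x,y)$ satisfies $x\in R$.

\begin{lemma}[Lenses]
\label{lem:lens}
Every frame has an adapted map. If $p$ is adapted to $(T,R)$, if $(T',R')$ is a frame with $T'\In T$, and if $\varepsilon>0$, then some $p'$ adapted to $(T',R')$ satisfies $|p'-p|<\varepsilon$ on $Q$.
\end{lemma}
\begin{proof}
For the first claim let $\varphi:=\frac12$. By Weierstrass approximation there is a polynomial $\psi$ with $\psi<\frac14$ on $[0,1]^2$, $\psi>0$ on $T$ and $\psi<0$ on $[0,1]^2\setminus\Int R$. Then $P$ has no zero on $\partial Q$.
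Take $c\in\Sigma$ and $u(\xi):=\delta(c-\xi)$, where $\delta>0$ is such that $\delta P^2\leq1$ on $Q$. Then $p(\xi)$ is a convex combination of $\xi$ and $c$, with a positive weight on $c$ if $\xi\in\partial Q$. So $p$ is adapted.

For the second claim we can assume that $\varepsilon$ is so small that (a) holds automatically.
The field $v:=P^2u$ vanishes on the connected set $\Sigma$. So $\Sigma$ has a connected open neighborhood $\Omega\In\Int Q$ on which $|v|<\varepsilon/2$.
Choose a compact neighborhood $E\In R'$ of $T'$ on which $\psi>0$ and over which the graph of $\varphi+\sqrt\psi$ lies in $\Omega$.
Let $\varphi'$ be a polynomial that is close to $\varphi+\sqrt\psi$ on $E$. Let $\psi'$ be a small multiple of a polynomial that is positive on $T'$ and negative on $[0,1]^2\setminus\Int E$.
Then the zero set $Z'$ of $P':=(y-\varphi')^2-\psi'$ in $[0,1]^2\times\IR$ is a compact subset of $\Omega$. In particular, (b) holds for the new surface $\Sigma'\In Z'$.

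Pick $c'\in\Sigma'$. Since $\Omega$ is open and connected, there is a diffeomorphism $\Phi$ of $\IR^3$ with $\Phi(c')=c$ that is the identity outside a compact set $D\In\Omega$.
The field $\tilde u:=u\circ\Phi$ has $c'$ as its only zero in $Q$, and this zero is non-degenerate.
Let $\kappa:\IR^3\to[0,1]$ be smooth, with $\kappa=0$ near $Z'\cup D$ and $\kappa=1$ outside $\Omega$. For $\delta>0$ the function
\[\lambda:=\kappa\,P^2/P'^2+\delta\]
is smooth and positive on $Q$. Since $\tilde u=u$ wherever $\kappa\neq0$, we have
\[P'^2\lambda\tilde u=\kappa v+\delta P'^2\tilde u.\]
For small $\delta$ this differs from $v$ by less than $\varepsilon$.
Finally, let $u'$ be a polynomial field with $u'(c')=0$ that approximates $\lambda\tilde u$ in the $C^1$--norm on $Q$. If the approximation is good enough, then $u'$ satisfies (c) and $p':=\id+P'^2u'$ is as required.
\end{proof}

For fixed degrees, the conditions in the lemma are first-order statements about the coefficients. By Tarski's theorem we can therefore work with real algebraic coefficients throughout and find the maps by search.

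\begin{theorem}[Completeness]
\label{thm:complete}
$\ClC$ is reducible to the restriction of $\BFT_3$ to polynomial maps.
\end{theorem}
\begin{proof}
A name of a closed set $A\In2^\IN$ is a sequence of cylinders to be removed and of dummy symbols. We fix $K,H$ that witness $\C_{2^\IN}\leqW\ConC_2$, see Fact~\ref{fact:W}(4).
For a name $\alpha$ of $A\neq\emptyset$, let $C(\alpha)$ be the connected set named by $K(\alpha)$. After rescaling we have $C(\alpha)\In(0,1)^2$, and $H\langle\alpha,\beta\rangle\in A$ for every name $\beta$ of a point in $C(\alpha)$.
We use the signed-digit representation of $[0,1]^2$, for which the names of the points in an effectively compact set form an effectively compact set.
We can assume that $H\langle\alpha,\beta\rangle\in2^\IN$ is defined for all names $\beta$ of points in $[0,1]^2$: once the point is seen to be outside $C(\alpha)$, we continue the output with zeros.

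Suppose that $A$ is clopen. Let $O(\alpha)$ be the set of points all of whose names $\beta$ satisfy $H\langle\alpha,\beta\rangle\in A$. It contains $C(\alpha)$, and it is open, since its complement is the image of a compact set of names.
Call a frame $(T,R)$ \emph{suitable} for $\alpha$ if $C(\alpha)\In\Int T$ and $R\In O(\alpha)$. This is semi-decidable from $\alpha$ and a finite description of $A$.
There are suitable frames with $T$ inside any given neighborhood of $C(\alpha)$: let $T$ be the union of those squares of a fine grid that meet $C(\alpha)$, and let $R$ be slightly larger.

Now let an instance $A$ of $\ClC$ be given, and let $A_s$ be the set that remains after $s$ entries of its name. At stage $s$ we have
\begin{itemize}
\item a finite word $\sigma$ such that $\sigma$ followed by dummy symbols is a name of $A_s$,
\item a frame $(T,R)$ that is suitable for this name,
\item a map $p$ that is adapted to $(T,R)$.
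\end{itemize}
We start with the empty word and any such frame and map. If $A_{s+1}=A_s$, then we just append a dummy symbol to $\sigma$.
Otherwise we first append dummy symbols until $K$, reading $\sigma$, has excluded all of $[0,1]^2\setminus\Int T$. This happens by compactness. Then we append the new cylinder.
The connected set for the new name lies in $\Int T$, so we find a suitable frame $(T',R')$ with $T'\In T$. By Lemma~\ref{lem:lens} we find a map adapted to it within distance $2^{-s}$ of $p$.

The maps converge effectively, so we obtain a name of their limit as a continuous function. The words converge to a name $\alpha$ of $A$, which is computable from the input.
Since $A$ is clopen, the sets $A_s$ are eventually constant. So the limit is a polynomial map that is adapted to a frame $(T,R)$ suitable for $\alpha$.
If $(x,y)$ is one of its fixed points and $\beta$ is a name of $x$, then $x\in R\In O(\alpha)$ and hence $H\langle\alpha,\beta\rangle\in A$.
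\end{proof}

We can pass to higher dimensions by adding constant coordinates. With Corollary~\ref{cor:tame} this gives the exact degree.

\begin{corollary}
\label{cor:degree}
$\BFT_n^M\equivW\BFT_n^\qa\equivW\ZERO_n^\qa\equivW\ClC$ for $n\geq3$ and $S(M)=\infty$.
\end{corollary}

Theorem~\ref{thm:time}, Proposition~\ref{prop:RDIV} and Corollaries~\ref{cor:tame} and \ref{cor:degree} prove Theorem~\ref{thm:main}(1).

\section{Beyond Quasianalyticity}
\label{sec:beyond}

If $S(M)$ is finite, then $C^M$ contains bump functions. We use them to replace any continuous map by a $C^M$ map with the same fixed points.
In the next two results, all computations are relative to an oracle that computes $M$ and $S(M)<\infty$.

\begin{lemma}[Bump functions]
\label{lem:bump}
Given a rational $\delta>0$, we can compute a smooth function $\phi_\delta\geq0$ on $\IR^n$ that is not identically zero, vanishes outside $[-\delta,\delta]^n$, and satisfies $|\partial^\alpha\phi_\delta|\leq2^{|\alpha|}|\alpha|!M_{|\alpha|}$ for all $\alpha$.
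\end{lemma}
\begin{proof}
We use the classical construction \cite[Theorem~1.3.5]{Hor90}. The numbers $a_k:=a_k(M)$ decrease, and we can compute the tails of their sum. So we find a rational $\theta>0$ such that $b_0:=\theta$ and $b_k:=\min(a_k,\theta)$ for $k\geq1$ have sum less than $\delta$.
The infinite convolution $\eta$ of the uniform probability densities on the intervals $[0,b_k]$ is smooth, has integral $1$ and support in $[0,\delta]$, and satisfies
\[|\eta^{(k)}|\leq\frac{2^k}{b_0b_1\cdots b_k}\leq C\,2^kk!M_k\qquad\mbox{with}\qquad C:=\frac1\theta\prod_{j\geq1}\frac{a_j}{b_j}.\]
Almost all factors of this product are $1$, and $C$ is computable. The partial convolution up to an index $J\geq1$ has Lipschitz constant at most $2/(b_0b_1)$, so it differs from $\eta$ by at most $2\sum_{k>J}b_k/(b_0b_1)$. Hence $\eta$ is computable.
We put $\phi_\delta(x):=C^{-n}\prod_i\eta(x_i)$. The bound follows from $M_iM_j\leq M_{i+j}$.
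\end{proof}

\begin{theorem}[Smoothing]
\label{thm:smoothing}
Given a continuous self-map $g$ of $[0,1]^n$, we can compute a self-map $g^*$ of class $C^M$ with the same fixed points.
\end{theorem}
\begin{proof}
Call a rational triple $(c,\delta,q)$ with $c\in\IQ^n$, $\delta>0$ and $q\in[0,1]^n$ \emph{good} if
\[\langle q-x,g(x)-x\rangle>0\quad\mbox{for all }x\in[0,1]^n\cap(c+[-\delta,\delta]^n).\]
There are infinitely many good triples, since the condition can be vacuous. By compactness we can enumerate them as $(c_i,\delta_i,q_i)_{i\in\IN}$. We define
\[g^*(x):=x+\sum_{i=0}^\infty2^{-i-1}\phi_{\delta_i}(x-c_i)\,(q_i-x).\]
The series converges effectively, and $g^*$ is of class $C^M$ by the uniform bounds of Lemma~\ref{lem:bump}. Since $0\leq\phi_\delta\leq1$, the point $g^*(x)$ is a convex combination of $x$ and the $q_i$. So $g^*$ maps the cube into itself.

If $g(x)=x$, then $x$ lies in the box of no good triple, and $g^*(x)=x$.
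Let $g(x)\neq x$. Every term of the series has a non-negative inner product with $g(x)-x$. Choose $q$ close to $g(x)$, then $\delta$ small, and then $c$ with $\phi_\delta(x-c)>0$. This triple is good, and its term has a positive inner product. So $g^*(x)\neq x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $X$ compute $M$ and $S(M)$. By Theorem~\ref{thm:smoothing} and Fact~\ref{fact:W}(4), we have $\BFT_n^M\equivW\WKL$ relative to $X$.
Apply the reduction to the tree from Fact~\ref{fact:W}(3). We obtain an $X$--computable instance of $\BFT_n^M$ such that, for almost all $r$, the join $X\oplus r$ computes none of its fixed points. So $\BFT_n^M$ is not probabilistic.
\end{proof}

\section{Computable Fixed Points}
\label{sec:points}

The oracle in Theorem~\ref{thm:main}(2) cannot be dropped, even for computable $M$. To see this, we determine exactly which classes contain counterexamples of the kind found by Orevkov and Baigger.
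We need an inequality of Bang \cite{Ban53}, whose short proof we recall.

\begin{lemma}[Bang]
\label{lem:bang}
Let $F$ be smooth on $[0,L]$ with $|F^{(k)}|\leq k!M_k$ for all $k$. If $F$ is flat at $0$ and $|F(L)|\geq e^{-J}$ with $J\in\IN$, then $\sum_{k>J}a_k(M)\leq eL$.
\end{lemma}
\begin{proof}
Let $N_k:=k!M_k$ and $B(x):=\sup_k|F^{(k)}(x)|/(e^kN_k)$. Then $B$ is continuous, $B(0)=0$ and $B(L)\geq e^{-J}$. For $q\geq1$ and $s\geq0$ we have
\[B(x+s)\leq\max(B(x),e^{-q})\cdot\exp(es/a_q(M)).\]
Indeed, the terms with $k\geq q$ are at most $e^{-q}$. For $k<q$ we apply Taylor's formula to $F^{(k)}$ with remainder $F^{(q)}$ and use $N_{k+j}/N_k\leq a_q(M)^{-j}$ for $k+j\leq q$.
For $q\geq J$ let $x_q$ be the least point with $B(x_q)=e^{-q}$. The inequality gives $x_{q-1}-x_q\geq a_q(M)/e$ for $q>J$, and we sum over $q$.
\end{proof}

\begin{theorem}[Computable fixed points]
\label{thm:points}
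Let $M$ be a computable weight sequence and $n\geq2$. There is a computable self-map of $[0,1]^n$ of class $C^M$ without computable fixed points if and only if $S(M)$ is a finite computable number.
\end{theorem}
\begin{proof}
If $S(M)$ is finite and computable, then we apply Theorem~\ref{thm:smoothing} to a computable map without computable fixed points, which exists by Fact~\ref{fact:W}(4).

Conversely, let $g$ be such a map of class $C^M$. We restrict $h(x):=|g(x)-x|^2$ to the relative interior of a face that contains a zero, and we apply Lemma~\ref{lem:deflation}.
We shrink $V$ to a small closed rational box around the $y$--component of $z$.
Each derivative of $h$ is computable near $z$ by difference quotients, and so $G$ is computable. Moreover, $\gamma(y)$ is the fixed point of a contraction $w\mapsto w-AG(y,w)$ with a fixed rational matrix $A$.
Hence $\gamma$ and $H$ are computable on $V$. A rational zero of $H$ would give a computable fixed point of $g$. So $H$ has no rational zero, and in particular $V$ has positive dimension.

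Let $y_0\in V$ be a zero of $H$. Then $H$ is flat at $y_0$. There are integers $r$ and $C\geq1$ such that all $k$--th derivatives of $H$ in unit directions are bounded by $C^{k+1}k!M^{[r]}_k$ on $V$.
Given a rational $\delta>0$, we compute a finite $\delta$--dense set of rational points in $V$, and then a number $J$ with $|H|\geq Ce^{-J}$ at all these points.
One of them, say $y_1$, is within $\delta$ of $y_0$. Let $\omega$ be the unit vector pointing from $y_0$ to $y_1$. We apply Lemma~\ref{lem:bang} for $M^{[r]}$ to
\[F(s):=H(y_0+s\omega/C)/C\qquad\mbox{with}\qquad L:=C|y_1-y_0|.\]
With \eqref{eq:shift} we obtain $\sum_{k>J+r}a_k(M)\leq eC\delta$. Since $J$ was computed from $\delta$, the series converges effectively.
\end{proof}

There are computable $M$ for which $S(M)$ is finite but not computable. Take a computable series $\sum_jc_j$ of positive rationals with a finite non-computable sum. Let $M_k/M_{k-1}$ be constant on the $j$--th of a sequence of consecutive blocks of indices, with the value for which this block contributes $c_j$ to $S(M)$. Long enough blocks make these values increasing and at least $1$.
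For such $M$ every computable instance of $\BFT_n^M$ has a computable solution, and yet $\BFT_n^M$ is not probabilistic.

\section{Hilbert Space and Stationary Flows}
\label{sec:hilbert}

Many existence proofs for differential equations use fixed points of compact maps. In this section we show that analyticity makes these fixed points accessible to Las Vegas machines too. The proof uses the standard Lyapunov--Schmidt reduction.

\begin{theorem}[Compact analytic maps]
\label{thm:hilbert}
Consider the following problem. We are given a continuous $F:\ell_2\to\ell_2$ that has a fixed point, and a set $K\in\KK_-(\ell_2)$ that contains all fixed points. Near every fixed point $z$ the map $F$ is real analytic, and $DF(z)$ is compact. We have to find a fixed point.
This problem is reducible to $\ClC$, and hence it is Las Vegas computable.
\end{theorem}
\begin{proof}
Let $G:=\id-F$ and $Z:=G^{-1}\{0\}$. We show that $\|G\|$ and $K$ form an instance of $\LOJ_{\ell_2}$, so that Theorem~\ref{thm:walk} applies. Since $Z$ is compact, it suffices to prove a bound $\dist(x,Z)^N\leq C\|G(x)\|$ near each $z\in Z$.

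As $DF(z)$ is compact, the projection $\Pi$ onto sufficiently many coordinates satisfies $\|(1-\Pi)DF(z)\|<1$. Hence $\Phi(x):=x-(1-\Pi)F(x)$ is an analytic bi-Lipschitz diffeomorphism near $z$. Note that
\[\Phi(x)=\Pi x+(1-\Pi)G(x).\]
For $a$ near $\Pi z$ in the range of $\Pi$, put $\xi(a):=\Phi^{-1}(a)$. Then $\Gamma(a):=G(\xi(a))$ lies in the range of $\Pi$. So $\Gamma$ is an analytic map between finite-dimensional spaces, and $\Gamma(\Pi z)=0$.

Let $x$ be near $z$ and $a:=\Pi x$. With varying constants $C$ we have
\[\|x-\xi(a)\|\leq C\|\Phi(x)-a\|\leq C\|G(x)\|,\qquad\mbox{and hence}\qquad\|\Gamma(a)\|\leq C\|G(x)\|.\]
By Fact~\ref{fact:DC}(4) on a small cube around $\Pi z$, there is a zero $a'$ of $\Gamma$ with $\|a-a'\|^N\leq C\|\Gamma(a)\|$. Then $\xi(a')\in Z$ and
\[\|x-\xi(a')\|\leq C\|G(x)\|+C\|G(x)\|^{1/N}.\]
This gives the bound near $z$.
\end{proof}

The condition on the derivative cannot be omitted, even for quadratic maps. Given $a_n,b_n\in[0,1]$ with $a_nb_n=0$, let $G(x)\in\ell_2$ list the numbers
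\[x_n(x_n-2^{-n}),\qquad a_nx_n,\qquad b_n(x_n-2^{-n})\qquad(n\in\IN).\]
The fixed points of $\id-G$ lie in the compact set $\prod_n\{0,2^{-n}\}$. Each of them selects, for every $n$, one of $a_n,b_n$ that vanishes. This task is equivalent to $\WKL$ \cite{BGP21}.

Pour-El and Richards \cite{PR89} proposed to study the computability of the Navier--Stokes equations. Sun, Zhong and Ziegler \cite{SZZ19} computed local strong solutions of the initial value problem on a square.
For the stationary problem we obtain a result without any smallness condition.
Let $V$ be the Hilbert space of divergence-free $H^1$ vector fields with mean zero on the three-dimensional torus, with norm $\|\nabla u\|_2$. We represent $V$ and its dual $V'$ by means of the Fourier basis.

\begin{corollary}[Stationary flows]
There is a Las Vegas machine that, given $\nu>0$ and $f\in V'$, computes a weak solution $u\in V$ of
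\[-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f.\]
If $\nu$ and $f$ are computable, then there is a computable solution.
\end{corollary}
\begin{proof}
Let $B(u,v)$ be the divergence-free part of $(-\Delta)^{-1}((u\cdot\nabla)v)$ and let $u_f:=\nu^{-1}(-\Delta)^{-1}f$. The solutions are the fixed points of $F(u):=u_f-\nu^{-1}B(u,u)$.
By Leray's theorem there is one, and all of them satisfy $\|u\|_V\leq\|f\|_{V'}/\nu$ (see \cite{Tem95}).
The embeddings $H^1\In L^6$ and $L^{3/2}\In H^{-1/2}$ give $\|B(u,v)\|_{H^{3/2}}\leq C\|u\|_V\|v\|_V$ for some integer $C$.
Since $B$ is bounded and computable on the Fourier basis, $F$ is a computable quadratic map. Its derivatives are compact, because $H^{3/2}$ embeds compactly into $H^1$.
All solutions lie in
\[K:=u_f+\{w\in V:\|w\|_{H^{3/2}}\leq C\|f\|_{V'}^2/\nu^3\}.\]
The $H^{3/2}$--bound controls the Fourier tails in $V$ effectively, so we can compute $K\in\KK_-(V)$.
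Now Theorem~\ref{thm:hilbert} applies. The last claim follows since every non-empty clopen set has a computable point.
\end{proof}

\section{Conclusions}

For $n\geq3$ and weight sequences with $S(M)=\infty$ and $S(M')<\infty$, our results give
\[\BFT_n^M\equivW\ClC\lW\WWKL\lW\WKL\equivW\BFT_n^{M'},\]
where the last equivalence is relative to an oracle for $M'$ and $S(M')$.
Thus, on the Denjoy--Carleman scale, either finitely many lucky coin flips lead to a fixed point in polynomial time, or infinitely many coin flips do not lead to one at all.

We leave the following questions open.
\begin{enumerate}
\item What is the exact degree of $\BFT_2^\qa$? We have placed it between $\RDIV$ and $\ClC$.
\item What happens for irregular weights, where only $(k!M_k)$ is log-convex? Such classes need not be closed under composition, and our upper bounds use this closure.
\item Can stationary Navier--Stokes flows be computed without coin flips?
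\item Is there a natural class of equations, defined without reference to a measure, whose solution problem is equivalent to $\WWKL$?
\end{enumerate}

\end{document}
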